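\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\dv}{div}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Two-descent and unirationality of del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

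\begin{abstract}
We give a short proof of the theorem of Cheltsov, Loginov, Orlov and Prokhorov that real del Pezzo surfaces of degree $1$ are unirational, and we lower their bound on the degree of the parametrization from $96$ to $8$. We also simplify the verification of their examples over $\Q$, $\F_5$ and $\C(t)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a smooth del Pezzo surface of degree $d$ over a perfect field $\Bbbk$ in which $6\ne 0$. For $d\ge 2$, one sufficiently general $\Bbbk$-point makes $S$ unirational \cite{Manin,STV}. For $d=1$, a conic bundle structure is enough \cite{KollarMella}. The first unirational surfaces with $d=1$ and Picard rank $\rho(S)=1$ were found by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}. In particular, they showed that for $\Bbbk=\R$ and $d=1$ there is always a parametrization of degree at most $96$. The purpose of this note is to give a simpler proof, which also yields a better bound.

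\begin{theorem}
\label{thm:real}
For every smooth real del Pezzo surface $S$ of degree $1$, there exists a dominant rational map $\Pp^2_{\R}\dashrightarrow S$ of degree $8$.
\end{theorem}

\begin{corollary}
\label{cor:real}
A smooth projective geometrically rational real surface with a real point is dominated by $\Pp^2_{\R}$ via a rational map of degree at most $8$.
\end{corollary}

\begin{remark}
If $\rho(S)=1$ in Theorem~\ref{thm:real}, then results of Trepalin and Colliot-Th\'el\`ene exclude parametrizations of degree $2$ and of odd degree, see \cite[Section~1]{HTT}. We do not know whether degree $4$ or $6$ is possible.
\end{remark}

The paper \cite{CLOP} also contains three explicit surfaces in $\Pp(1_u,1_v,2_x,3_y)$. Two of them are given over $\Q$ and over $\F_5$ by
\begin{equation}
\label{eq:SQ}
y^2=x^3+uv^2(3u-v)x+\tfrac14uv\bigl(4v^4-23uv^3-18u^2v^2+u^3v-4u^4\bigr),
\end{equation}
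and the third is given over $\C(t)$ by
\begin{equation}
\label{eq:St}
y^2=x^3-3u^2v^2x-u^5v-uv^5-27t^2u^2v^4.
\end{equation}

\begin{theorem}[\cite{CLOP}]
\label{thm:examples}
Each of these three surfaces is a smooth del Pezzo surface of degree $1$ and Picard rank one, and is dominated by $\Pp^2$ over its ground field via a separable rational map of degree $9$.
\end{theorem}

For this result we keep the cubic pencils and the maps of \cite{CLOP}. However, one elementary identity replaces the invariant theory of ternary cubics, and the Shioda--Tate formula is not needed.

The strategy of dominating $S$ by a torsor under its elliptic fibration is taken from \cite{CLOP}, where it is traced back to Dolgachev and Gross \cite{DolgachevGross}. The real case is handled in \cite{CLOP} by splitting into two cases according to the action of complex conjugation on the Mordell--Weil lattice $\mathrm{E}_8$. In the main case, a twist of the elliptic surface is contracted to a del Pezzo surface of degree $2$ (see also \cite{Massarenti}), and the Lefschetz formula provides a real point. Both cases then rest on Manin's unirationality theorem in degree $2$. We avoid all of these steps by choosing a torsor that is a \emph{conic bundle}. This gives a diagram
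$$
\xymatrix{
\Pp^2_{\R}\ar@{-->}[rr]^{\psi}&&Y\ar[d]^{\pi}\ar@{-->}[rr]^{\mu}&&S\\
&&\Gamma&&}
$$
in which
\begin{itemize}
\item $Y$ is defined by an equation $x-\theta=\delta\xi^2$ in the function field of the ramification curve $B\subset S$,
\item $\mu$ is obtained by taking the norm of this equation, and has degree $4$,
\item $\pi$ is a fibration into conics over a conic $\Gamma$,
\item $\psi$ comes from a quadratic base change, and has degree $2$.
\end{itemize}
The function $\delta$ is given by a non-effective theta characteristic of $B$, and a real point of $Y$ is found by comparing the signs of at most three numbers.

The equation $x-\theta=\delta\xi^2$ is that of the classical $2$-descent \cite{Cassels}. The geometry attached to the odd and even theta characteristics of $B$ was studied by Vakil \cite{Vakil}, see also \cite{BruinSertoz}. In these terms, the surfaces of degree $2$ in \cite{CLOP} come from odd characteristics, whereas we use an even one. The map $\psi$ is due to Iskovskikh \cite[Corollary~4.4]{IskovskikhPencil}, and we include its short construction.

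\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects standard facts on the curve $B$ and on real conic bundles. The surface $Y$ and the maps $\pi$ and $\mu$ are constructed in Section~\ref{sec:construction}. Theorem~\ref{thm:real} and Corollary~\ref{cor:real} are proved in Section~\ref{sec:real}. Section~\ref{sec:examples}, which is independent of the others, contains the proof of Theorem~\ref{thm:examples}.

\section{Theta characteristics and conic bundles}
\label{sec:prelim}

Let $\Bbbk$ be a subfield of $\C$, and let $S$ be a smooth del Pezzo surface of degree $1$ over $\Bbbk$. Then
$$
S=\big\{y^2=x^3+a_4(u,v)x+a_6(u,v)\big\}\subset\Pp(1_u,1_v,2_x,3_y)
$$
for binary forms $a_4$ and $a_6$ of degrees $4$ and $6$. In the chart $u=1$, we put $\lambda=v$ and write this equation as $y^2=f(\lambda,x)$.

Let $B\subset S$ be the curve $y=0$. It is smooth because $S$ is, and it is a cubic section of the quadric cone $\Pp(1,1,2)\subset\Pp^3$ that misses the vertex. So $B$ is geometrically irreducible of genus $4$, and $K_B\sim 2H$, where $H$ is the polar divisor of $\lambda$, which has degree $3$. As usual, $L(D)$ denotes the space of functions $\xi$ with $\dv(\xi)+D\ge0$, together with $0$, and $\ell(D)$ is its dimension. We have $\ell(H)=2$ by Clifford's theorem.

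Put $\theta=x|_B\in L(2H)$. Then $1,\theta,\theta^2$ is a basis of $\Bbbk(B)$ over $\Bbbk(\lambda)$. We denote the norm of this extension by $\Nm$. Since $\ell(4H)=9=5+3+1$ by Riemann--Roch, we have
\begin{equation}
\label{eq:4H}
L(4H)=\big\{p-q\theta+r\theta^2\ \big|\ p,q\in\Bbbk[\lambda],\ \deg p\le4,\ \deg q\le 2,\ r\in\Bbbk\big\}.
\end{equation}

We use the following classical theorem of Riemann, see \cite{Mumford}. If $\Theta$ is a divisor on a smooth projective complex curve $C$ with $2\Theta\sim K_C$, then
$$
D\longmapsto \ell(\Theta+D)+\ell(\Theta)\pmod 2
$$
is a quadratic form on the $\F_2$-vector space $\Pic(C)[2]$.

\begin{lemma}
\label{lemma:theta}
Every subgroup of $\Pic(B_{\C})[2]$ of order at least $8$ contains a class $D$ with $\ell(H+D)=0$.
\end{lemma}

\begin{proof}
A quadratic form over $\F_2$ in at least three variables has a nontrivial zero. So the subgroup contains a class $D\not\sim0$ such that $\ell(H+D)$ is even. By Riemann--Roch, $\ell(2H+D)=3$. The subspaces $L(H+D)$ and $\lambda L(H+D)$ of $L(2H+D)$ intersect in $\lambda L(D)=0$. Thus $2\ell(H+D)\le3$, which forces $\ell(H+D)=0$.
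\end{proof}

\begin{lemma}[Iskovskikh]
\label{lemma:conic}
Let $Y$ be a smooth irreducible real surface with $Y(\R)\ne\varnothing$. Let $Y\to\Gamma$ be a morphism to a smooth conic whose generic fiber is birational to a smooth conic. Then there exists a dominant rational map $\Pp^2_{\R}\dashrightarrow Y$ of degree $2$.
\end{lemma}

\begin{proof}
As $\Gamma$ has a real point, $\R(\Gamma)=\R(s)$. Let $Q$ be a ternary quadratic form over $\R(s)$ that defines the generic conic. By Tsen's theorem, $Q$ has a nontrivial zero $v_1+iv_2$ with $v_1,v_2\in\R(s)^3$. Then $v_1\perp v_2$ and $Q(v_1)=Q(v_2)$, so the conic can be written as
$$
z_1^2+z_2^2=h(s),\qquad h\in\R(s)^*.
$$
(If $Q(v_1)=0$, the conic has an $\R(s)$-point, and we take $h=1$.) Since $Y$ is smooth, $Y(\R)$ is Zariski dense, so $h$ is regular and positive on some interval $[s_0,s_0+\varepsilon]$. Substitute $s=s_0+\varepsilon/(1+w^2)$. Then $h$ becomes positive for all real $w$, hence equal to $g\overline{g}$ for some $g\in\C(w)$. Therefore the conic has a point over the quadratic extension $\R(w)$ of $\R(s)$, and its function field over $\R(w)$ is purely transcendental over $\R$.
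\end{proof}

\section{The construction}
\label{sec:construction}

We keep the notation $\Bbbk$, $S$, $B$, $H$, $\theta$ of Section~\ref{sec:prelim}. Let $D$ be a divisor on $B$ defined over $\Bbbk$, and let $\delta\in\Bbbk(B)^*$.

\begin{definition}
The pair $(D,\delta)$ is \emph{good} if $\dv(\delta)=2D$, $\ell(H+D)=0$, and $\Nm(\delta)=\nu^2$ for some $\nu\in\Bbbk(\lambda)$.
\end{definition}

Fix a good pair, and put $V=L(2H+D)$. Then $D\not\sim0$, so $\dim V=3$. For $\xi\in V$, the function $\delta\xi^2$ lies in $L(4H)$. So \eqref{eq:4H} gives
\begin{equation}
\label{eq:pqr}
\delta\xi^2=p(\xi,\lambda)-q(\xi,\lambda)\theta+r(\xi)\theta^2,
\end{equation}
where $p$, $q$, $r$ are quadratic forms in $\xi$. The point is that \emph{$r$ does not depend on $\lambda$, and $q$ has degree at most $2$ in $\lambda$}. Set
$$
Y=\big\{r(\xi)=0,\ q(\xi,\lambda)=1\big\}\subset V\times\A^1_\lambda,
\qquad
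\Gamma=\big\{r(\xi)=0\big\}\subset\Pp(V),
$$
and let $\pi\colon Y\to\Gamma$ be the projection.

Call $c\in\C$ \emph{ordinary} if $f(c,x)$ has three distinct roots $e_1,e_2,e_3$, and the points $P_i=(c,e_i)\in B$ lie outside the support of $D$. This excludes finitely many $c$. For ordinary $c$, write $\delta_i=\delta(P_i)\ne0$ and $\xi_i=\xi(P_i)$. Then $\xi_1,\xi_2,\xi_3$ are linear coordinates on $V_{\C}$, because their common kernel is
$$
L(2H+D-P_1-P_2-P_3)\simeq L(H+D)=0.
$$
Now evaluate \eqref{eq:pqr} at the points $P_i$. A polynomial of degree at most $2$ is determined by its values at $e_1,e_2,e_3$. Hence, for all $\xi\in V_{\C}$ and $x\in\C$, we have
\begin{equation}
\label{eq:descent}
(\xi,c)\in Y\ \text{ and }\ p(\xi,c)=x
\quad\Longleftrightarrow\quad
\delta_i\xi_i^2=x-e_i\ \text{ for }i=1,2,3.
\end{equation}

\begin{lemma}
\label{lemma:Y}
The conic $\Gamma$ is smooth, $Y$ is a smooth geometrically irreducible surface, and the generic fiber of $\pi$ is an open subset of a smooth conic.
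\end{lemma}

\begin{proof}
Fix an ordinary $c\in\Bbbk$. By Lagrange interpolation, $r=\sum_i\delta_i\xi_i^2/f_x(c,e_i)$, so $\Gamma$ is smooth. Next, $Y$ is an \'etale double cover of the open subset $\{q\neq 0\}$ of $\Gamma\times\A^1$. So $Y$ is smooth, and all components of $Y_{\C}$ dominate $\Gamma_{\C}$. The fiber of $\pi$ over $[\xi]$ consists of the points $(\xi/w,\lambda)$ such that $w\neq0$ and
$$
w^2=q(\xi,\lambda)=q_0(\xi)+q_1(\xi)(\lambda-c)+q_2(\xi)(\lambda-c)^2.
$$
Thus, it is enough to show that $q_1^2-4q_0q_2$ does not vanish identically on $\Gamma$.

Suppose that it does. By \eqref{eq:pqr}, the equations $r=q_0=0$ mean that $\delta_1\xi_1^2=\delta_2\xi_2^2=\delta_3\xi_3^2$. They define four distinct points of $\Pp(V_{\C})$, so $q_0$ has a simple zero $[\xi]$ on $\Gamma_{\C}$. As $q_1^2=4q_0q_2$ on $\Gamma$, both $q_1$ and $q_2$ vanish at this point. For this $\xi$, equation \eqref{eq:pqr} reads $\delta\xi^2=p\in\C[\lambda]$. Taking norms, we see that $p^3$, and hence $p$, is a square in $\C(\lambda)$. Then $\delta$ is a square in $\C(B)$, which contradicts $D\not\sim0$.
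\end{proof}

Note that $\nu\Nm(\xi)$ is a cubic form on $V$ with coefficients in $\Bbbk(\lambda)$.

\begin{lemma}
\label{lemma:mu}
The formulas $x=p(\xi,\lambda)$ and $y=\nu\Nm(\xi)$ define a dominant rational map $\mu\colon Y\dashrightarrow S$ of degree $4$.
\end{lemma}

\begin{proof}
Over an ordinary $c$, we have $y=\nu(c)\xi_1\xi_2\xi_3$ and $\nu(c)^2=\delta_1\delta_2\delta_3$. Multiplying the three equations in \eqref{eq:descent}, we get $y^2=f(c,x)$. Conversely, take a point $(c,x,y)\in S(\C)$ with $c$ ordinary and $y\ne0$. Then these equations have eight solutions $(\pm\xi_1,\pm\xi_2,\pm\xi_3)$. Four of them give $y$, and the other four give $-y$.
\end{proof}

\section{The real case}
\label{sec:real}

Now let $\Bbbk=\R$.

\begin{lemma}
\label{lemma:real}
There is a good pair $(D,\delta)$ such that $Y(\R)\ne\varnothing$.
\end{lemma}

\begin{proof}
Choose $c\in\R$ such that $f(c,x)$ has distinct roots $e_1,e_2,e_3$, where $e_1$ is the smallest real root, and put $P_i=(c,e_i)$. Since $B$ has the real point $P_1$, the group of classes of real divisors of degree $0$ is $\Jac(B)(\R)$. This is a compact commutative Lie group of dimension $4$. So it contains $(\R/\Z)^4$, and its $2$-torsion subgroup $G$ has order at least $16$.

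Represent a class in $G$ by a real divisor $D$ that avoids $P_1,P_2,P_3$, and take $\delta\in\R(B)$ with $\dv(\delta)=2D$. The function $\Nm(\delta)\in\R(\lambda)$ has even divisor, so it is a square up to sign. As $\Nm(-\delta)=-\Nm(\delta)$, we can choose $\delta$ such that $\Nm(\delta)$ is a square. With this normalization, the class of $D$ determines $\delta$ up to a square in $\R(B)^*$. Hence the sign of $\delta(P_1)$ defines a homomorphism $G\to\{\pm1\}$. Applying Lemma~\ref{lemma:theta} to its kernel, we obtain a good pair for which $c$ is ordinary and
$$
\delta_1>0,\qquad \delta_1\delta_2\delta_3=\nu(c)^2>0.
$$

If $e_2,e_3$ are real and $\delta_2,\delta_3<0$, choose $x$ with $e_1<x<\min(e_2,e_3)$. Otherwise, choose a real $x$ larger than all real roots. In either case, $(x-e_i)/\delta_i>0$ whenever $e_i$ is real. So the equations $\delta_i\xi_i^2=x-e_i$ have a solution in which $\xi_i$ is real for real $P_i$, and $\xi_3=\overline{\xi_2}$ if $P_3=\overline{P_2}$. The corresponding vector $\xi\in V_{\C}$ has the same coordinates as its conjugate, so it is real. By \eqref{eq:descent}, we have $(\xi,c)\in Y(\R)$.
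\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take $Y$ as in Lemma~\ref{lemma:real}. Lemmas~\ref{lemma:Y} and~\ref{lemma:conic} give a dominant map $\Pp^2_{\R}\dashrightarrow Y$ of degree $2$. Compose it with the map of degree $4$ from Lemma~\ref{lemma:mu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
We may assume that the surface is minimal. By \cite[Theorem~1]{IskovskikhMinimal}, it is then a conic bundle over a smooth conic, or a del Pezzo surface of some degree $d$. In the first case, apply Lemma~\ref{lemma:conic}. In the second case, the real points are Zariski dense, so we can blow up $d-1$ general real points and apply Theorem~\ref{thm:real}.
\end{proof}

\section{Examples}
\label{sec:examples}

Let $\Bbbk$ be $\Q$, $\F_5$ or $\C(t)$, and let $S$ be the corresponding surface \eqref{eq:SQ} or \eqref{eq:St}, with coefficients $a_4$ and $a_6$.

\subsection{Smoothness}
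A singular point of $S$ lies over a multiple zero of $\Delta=4a_4^3+27a_6^2$, and it cannot lie over a zero of $a_4$ that is a simple zero of $a_6$. Over $\F_5$ and $\C(t)$, respectively, we have
\begin{align*}
\Delta&=2u^2v^2(v-3u)^2\cdot\big(v^6-u^2v^4+u^3v^3-u^5v-u^6\big),\\
\Delta&=27u^2v^2\cdot\big((u^2-v^2)^2+27t^2uv^3\big)\big((u^2+v^2)^2+27t^2uv^3\big).
\end{align*}
In both cases, the factor after the dot is squarefree, and the zeros of the factor before it are zeros of $a_4$ and simple zeros of $a_6$. So these two surfaces are smooth. The surface over $\Q$ is smooth because its reduction modulo $5$ is.

\subsection{The parametrization}
Put $K=\Bbbk(\lambda)$, and let $E$ be the elliptic curve over $K$ obtained by setting $(u,v)=(1,\lambda)$ in the equation of $S$. Following \cite{CLOP}, let $C\subset\Pp^2_K$ be the cubic with affine equation
$$
z_2-z_1^3+\lambda g(z_1,z_2)=0,
\qquad
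g=\begin{cases}
z_1+z_2^3+z_2^2-1&\text{for \eqref{eq:SQ}},\\
z_2^3-z_1-2t&\text{for \eqref{eq:St}}.
\end{cases}
$$

\begin{lemma}
\label{lemma:jacobian}
The curve $C$ is smooth, and $\Jac(C)\simeq E$.
\end{lemma}

\begin{proof}
Let $\tau^3=\lambda$. After multiplication by $-\lambda$, the equation of $C$ becomes
$$
U^3+\alpha U+W^3+\beta W+\gamma=0,
$$
where $U=\tau z_1$ and
$$
(W,\alpha,\beta,\gamma)=
\begin{cases}
\big(-\tau^2(z_2+\tfrac13),\ -\tau^5,\ \tau(1-\tfrac{\lambda}{3}),\ \tfrac{\lambda}{3}+\tfrac{25}{27}\lambda^2\big)&\text{for \eqref{eq:SQ}},\\[2pt]
\big(-\tau^2z_2,\ \tau^5,\ \tau,\ 2t\lambda^2\big)&\text{for \eqref{eq:St}}.
\end{cases}
$$
In both cases, the equation of $E$ is $y^2+\frac{27}{4}\gamma^2=x^3-3\alpha\beta x-\alpha^3-\beta^3$. Put $Q=U^2-UW+W^2$ and
$$
x=3Q+\alpha+\beta,\qquad y=\tfrac32\big((x+\beta)U-(x+\alpha)W\big).
$$
Then we have the polynomial identity
$$
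y^2+\tfrac{27}{4}\big(U^3+\alpha U+W^3+\beta W\big)^2=x^3-3\alpha\beta x-\alpha^3-\beta^3,
$$
both sides being equal to $9Q\big(3Q^2+3(\alpha+\beta)Q+\alpha^2+\alpha\beta+\beta^2\big)$. So $(x,y)$ maps $C$ to $E$ over $K(\tau)$.

The cubic $C$ has three distinct points at infinity, so it is smooth there. At an affine singular point we would have $\alpha=-3U^2$ and $\beta=-3W^2$, hence $y=0$ and $x^2=\alpha\beta$, which would be a singular point of $E$. Thus $C$ is smooth. On $C$, we have $Q=-(\alpha U+\beta W+\gamma)/(U+W)$, so the only pole of $x$ is a double pole at the point at infinity where $U+W=0$. Hence $x$ has degree $2$ on both curves, and our map is an isomorphism.

Therefore $\Jac(C)$ and $E$ are isomorphic over $K(\tau)$. Since $j(E)\ne0,1728$, they differ by a quadratic twist over $K$. This twist is trivial, because $[K(\tau):K]$ is odd.
\end{proof}

Let $h\in\Pic(C)$ be the class of a line. The morphism
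$$
\mu\colon C\to\Jac(C)\simeq E,\qquad P\mapsto 3P-h,
$$
is defined over $K$. Geometrically, it is multiplication by $3$ up to translation, so it is separable of degree $9$. Since $K(C)=\Bbbk(z_1,z_2)$ and $K(E)=\Bbbk(S)$, it gives a dominant separable map $\Pp^2_{\Bbbk}\dashrightarrow S$ of degree $9$.

\subsection{The Picard rank}

\begin{lemma}
\label{lemma:picard}
One has $\Pic(C)=\Z h$.
\end{lemma}

\begin{proof}
The base scheme $\Sigma$ of the cubic pencil is affine, and is given by $z_2=z_1^3$ and $g(z_1,z_1^3)=0$. The polynomial $g(z,z^3)$ is irreducible over $\Bbbk$. For $z^9-z-2t$, this is clear. Modulo $z^9+z^6+z-1$ in $\F_5[z]$, we have
$$
z^{5^9}\equiv z,\qquad z^{5^3}\equiv -z^7+2z^6-z^4+2z^3+z\not\equiv z,
$$
so this polynomial is irreducible over $\F_5$, and hence over $\Q$. Thus $\Sigma_K$ is a single closed point of $C$, and its class is $3h$. Every other closed point of $C$ is cut out, up to a multiple of $\Sigma_K$, by a curve in $\Pp^2_{\Bbbk}$.
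\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
It remains to show that $\rho(S)=1$. Let $M\in\Pic(S)$ satisfy $M\cdot K_S=0$. Then $M|_E$ has degree $0$, so Lemma~\ref{lemma:picard} gives $9M|_E=\mu_*\mu^*(M|_E)=0$. Hence, geometrically, $9M$ is a combination of components of members of $|-K_S|$. All these members are integral, because $-K_S$ is ample and $K_S^2=1$. So $9M$ is a multiple of $K_S$, and therefore $M=0$.
\end{proof}

\end{document}
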